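\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ks}{{\kappa^*}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title{\bfseries The nonlinear Schr\"odinger equation with unstable resonances:\\ A sharp threshold for its validity on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlinear Schr\"odinger equation (NLSE) arises formally as the envelope equation of a Korteweg--de Vries type equation with an arbitrary dispersion relationship. Existing justifications in Sobolev spaces exclude carrier waves that can decay into two longer waves, and for periodic waves such a decay is known to invalidate the NLSE. We treat this resonant case for localized wave packets on the line, under nondegeneracy assumptions. If the two daughter waves leave the packet on the same side, the NLSE is valid on every bounded interval of its own time, for envelopes of any size. If they leave on opposite sides, it is valid as long as the area of the envelope stays below an explicit threshold. The threshold is sharp: for a positive envelope of larger area, perturbations smaller than any prescribed power of the amplitude produce an error as large as the packet, long before the NLSE time scale. As an application, the NLSE is valid for the capillary-gravity Whitham equation at every Bond number and all but finitely many carrier wavenumbers.
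\end{abstract}

\tableofcontents

\section{Introduction}

Weakly nonlinear wave packets in dispersive media are commonly described by the nonlinear Schr\"odinger equation (NLSE). The survey~\cite{Kar} presents formal derivations of this model in several fields. Its principal hydrodynamic derivation, which follows~\cite{vG}, starts from the Korteweg--de Vries (KdV) type equation with exact dispersion
\begin{equation}
\partial_t\eta+i\Omega(D)\eta+c\,\eta\,\partial_x\eta=0,\qquad D=-i\partial_x,\quad x\in\mathbb{R},\quad c\neq0, \label{kdv}
\end{equation}
and arrives at a temporal and a spatial NLSE. To justify them for a packet of amplitude $\e$, one has to control the error over times of order $\e^{-2}$. The quadratic term, however, can act over times of order $\e^{-1}$.

Normal forms were first used for this purpose by~\cite{Kal}. Quasilinear equations were treated later with the modified energy method of~\cite{HITW}. In particular, \cite{DH} covers~\eqref{kdv} with $\Omega=\tanh$, and~\cite{Hess} covers a wide class of systems whose only resonances involve the wavenumber zero. Further three-wave resonances are admissible if they are stable~\cite{S05,DS}. For water waves with surface tension, the NLSE was justified by~\cite{Duell} outside an interval of Bond numbers, which contains those for which the carrier wave is unstable.

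An unstable resonance is a decay of the carrier into two longer waves. For such carriers, positive results have required analytic data~\cite{S05}, and the NLSE is known to fail under periodic boundary conditions~\cite{S05,SSZ}. It has been suggested that different group velocities might restore validity for localized packets; see the discussion in~\cite{S16}. A failure without periodicity was proved by~\cite{HS} for another amplitude system. To our knowledge, neither validity in Sobolev spaces nor failure has been proved for the NLSE on the line when the carrier is unstable.

We show that for~\eqref{kdv} both occur, and we find the sharp bound on the area of the envelope that guarantees validity. The mechanism is familiar in the reduced three-wave interaction system, where a localized pump decays if it has the intermediate group velocity and carries a Zakharov--Shabat eigenvalue~\cite{ZM,KRB}. The critical area $\pi/2$ for such eigenvalues is also known~\cite{KS}. Our contribution is to prove that this criterion governs the full quasilinear equation, over times $\e^{-1}$ times longer than the three-wave time scale. We use bounded monotone weights in the spirit of~\cite{Kato} and~\cite{Ali}. The weights for counter-propagating waves adapt the Lyapunov functions of~\cite{BC} for $2\times2$ hyperbolic systems.

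The paper is organized as follows. Section~\ref{packets} states the results and constructs the wave packet. Section~\ref{energy} derives the energy estimates. Sections~\ref{validity} and~\ref{failure} prove validity and failure, respectively. Section~\ref{applications} gives applications, and Section~\ref{conclusion} concludes.

\section{Wave packets and resonant triads}\label{packets}

\subsection{Validity and failure of the temporal NLSE}

Fix $k_0>0$ and put
\[
\omega_0=\Omega(k_0),\quad c_g=\Omega'(k_0),\quad \theta=k_0x-\omega_0t,\quad \xi=\e(x-c_gt),\quad \tau=\e^2t .
\]
The temporal NLSE derived in~\cite{Kar} is
\begin{equation}
\partial_\tau A+i\beta\,\partial_\xi^2A+i\gamma|A|^2A=0, \label{nls}
\end{equation}
where
\[
\beta=-\tfrac12\Omega''(k_0),\qquad
\gamma=k_0c^2\Big(\frac1{c_g-\Omega'(0)}+\frac{k_0}{2\omega_0-\Omega(2k_0)}\Big).
\]
Throughout, $\tau_0>0$ is arbitrary and $A\in C^\infty([0,\tau_0];\mathcal{S})$ solves~\eqref{nls}, where $\mathcal S$ is the Schwartz class. We write
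\[
A_0=A(\cdot,0),\qquad f=A(\xi,\tau)e^{i\theta},\qquad \Psi=f+\bar f ,
\]
so that the prediction of the NLSE is $\eta\approx\e\Psi$. The frequency mismatch and the relative group velocity are
\[
\phi(k)=\Omega(k)-\Omega(k-k_0)-\omega_0,\qquad v_k=\Omega'(k)-c_g .
\]
Since $\Omega$ will be odd, $\phi(k_0-k)=\phi(k)$ and $\phi(0)=\phi(k_0)=0$.

\begin{definition}[Decay triads]
Let $\cK$ be the set of zeros of $\phi$ in $(0,k_0)$. For $\kappa\in\cK$ put $\ks=k_0-\kappa\in\cK$ and $\Gamma_\kappa=|c|\sqrt{\kappa\ks}$. The pair $\{\kappa,\ks\}$ is called {\upshape convective} if $v_\kappa v_\ks>0$ and {\upshape trapped} if $v_\kappa v_\ks<0$. Its {\upshape critical area} is
\[
\Theta_\kappa=\infty\quad\text{if it is convective},\qquad
\Theta_\kappa=\frac{\pi}{2}\,\frac{\sqrt{|v_\kappa v_\ks|}}{\Gamma_\kappa}\quad\text{if it is trapped}.
\]
We set $\Theta=\min_{\kappa\in\cK}\Theta_\kappa$, with $\Theta=\infty$ if $\cK$ is empty.
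\end{definition}

The points of $\cK$ are the unstable resonances, and the zeros of $\phi$ outside $[0,k_0]$ are the stable ones. Let $\jb{k}=(1+k^2)^{1/2}$, and let $S^r$ denote the smooth functions $m$ with $|m^{(j)}(k)|\le C_j\jb{k}^{r-j}$ for all $j\ge0$. We assume the following.
\begin{itemize}
\item[(A1)] $\Omega$ is real and odd, and $\Omega\in S^r$ for some $r\ge1$. The function $\phi$ has finitely many zeros, and $\liminf_{|k|\to\infty}\jb{k}^{1-r}|\phi(k)|>0$.
\item[(A2)] $v_0\ne0$, and $\Omega(nk_0)\neq n\omega_0$ for $n=2,3,4,5$.
\item[(A3)] $v_\kappa\ne0$ and $\phi(\kappa+k_0)\ne0$ for every $\kappa\in\cK$.
\end{itemize}
Conditions like (A1) and (A2) are customary~\cite{Hess,Duell}. The nondegeneracy condition (A3) replaces the usual requirement that $\cK$ be empty.

Let $\eta_\e=\e\Psi+O(\e^2)$ be the packet together with its bound harmonics, constructed in Lemma~\ref{packet} below.

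\begin{theorem}[Validity]\label{thmV}
Assume {\upshape (A1)--(A3)}, let $s\ge2$, and suppose that
\begin{equation}
\sup_{0\le\tau\le\tau_0}\int_{-\infty}^\infty|A(\xi,\tau)|\,\dd\xi<\Theta. \label{area}
\end{equation}
There are $\e_0,\alpha,C>0$ with the following property. If $0<\e<\e_0$ and the real initial datum satisfies $d:=\|\eta(0)-\eta_\e(0)\|_{H^s}\le\alpha\e^3$, then the solution of~\eqref{kdv} exists for $0\le t\le\tau_0/\e^2$, and on this interval
\[
\|\eta-\eta_\e\|_{H^s}\le C(\e^{-1/2}d+\e^{7/2}).
\]
In particular, $\|\eta-\e\Psi\|_{H^s}\le C\e^{3/2}$ and $\|\eta-\e\Psi\|_{W^{1,\infty}}\le C\e^2$.
\end{theorem}

To a trapped pair we attach the operator
\begin{equation}
L_\kappa\binom ab=\binom{-v_\kappa\,\partial_\xi a+\Gamma_\kappa A_0\,b}{-v_\ks\partial_\xi b+\Gamma_\kappa\bar A_0\,a}
\label{Lk}
\end{equation}
on $L^2(\mathbb R;\mathbb C^2)$, with domain $H^1$.

\begin{theorem}[Failure]\label{thmF}
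Assume {\upshape (A1)--(A3)}. Suppose that, for some trapped pair, $L_\kappa$ has an eigenvalue with positive real part. This holds if $A_0$ is real up to a constant phase and $|\int A_0\,\dd\xi|>\Theta_\kappa$. Then there are $\alpha,\mu>0$ such that, for all $M\ge1$ and $s\ge2$ and all sufficiently small $\e$, some smooth solution of~\eqref{kdv} satisfies
\[
\|\eta(0)-\eta_\e(0)\|_{H^s}\le\e^M\qquad\text{and}\qquad \|\eta(t)-\e\Psi(t)\|_{W^{1,\infty}}\ge\alpha\e
\]
at some time $0\le t\le (M+1)|\log\e|/(\mu\e)$.
\end{theorem}

Hence the constant $\Theta$ in~\eqref{area} cannot be increased. If $A_0\ge0$, the NLSE is valid on a nontrivial interval of $\tau$ when $\int A_0<\Theta$, and on no such interval when $\int A_0>\Theta$.

Replacing $(\eta,A)$ by $(c\eta,cA)$, we take $c=1$ from now on. We write $\|\cdot\|$ for the $L^2$-norm, $(u,w)=\int u\bar w$, and $\rho=\jb{\xi}^{-1}$.

We use the standard local theory for~\eqref{kdv}, which follows from the energy method because $i\Omega(D)$ is skew-adjoint on every $H^s$; see~\cite{ABFS}. The equation is locally well posed in $H^s$ for $s\ge2$, the norm $\|\eta\|$ is conserved, and a solution persists with its initial regularity as long as $\|\partial_x\eta\|_{L^\infty}$ is bounded. By continuous dependence it suffices to prove Theorem~\ref{thmV} for data in $H^\infty$.

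\subsection{Derivation of the wave packet to fifth order}

Expansions of this kind are standard; compare~\cite{Hess}. We give the argument because we need every profile to be localized.

\begin{lemma}\label{packet}
There are profiles $A_{j,n}=\bar A_{j,-n}\in C^\infty([0,\tau_0];\mathcal S)$, with $A_{1,1}=A$ and $A_{1,0}=0$, such that
\[
\eta_\e=\sum_{j=1}^5\sum_{|n|\le j}\e^jA_{j,n}(\xi,\tau)e^{in\theta}
\]
leaves a residue in~\eqref{kdv} with $\|\Res\|_{H^s}+\|\rho^{-1}\Res\|\le C_s\e^{11/2}$ for $0\le t\le\tau_0/\e^2$.
\end{lemma}

\begin{proof}
We have $\Omega(D)e^{in\theta}=e^{in\theta}\Omega(nk_0+\e D_\xi)$, and the Taylor expansion of the last operator is valid in $\mathcal S$. Let $Q_{j,n}$ be the coefficient of $\e^je^{in\theta}$ in $\eta_\e^2/2$. It contains only profiles whose first index is less than $j$. The corresponding coefficient of the residue is
\begin{align*}
\mathcal R_{j,n}={}&i[\Omega(nk_0)-n\omega_0]A_{j,n}+v_{nk_0}\partial_\xi A_{j-1,n}+\partial_\tau A_{j-2,n}\\
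&+i\sum_{l\ge2}\frac{\Omega^{(l)}(nk_0)}{l!}D_\xi^lA_{j-l,n}+ink_0Q_{j,n}+\partial_\xi Q_{j-1,n}.
\end{align*}
It vanishes for $j\le2$ and $n=0,1$. For $j=2,3,4$ in turn, we take three steps.
\begin{itemize}
\item[(i)] Solve $\mathcal R_{j,n}=0$ for $A_{j,n}$, $2\le n\le j$. This is possible by (A2).
\item[(ii)] Solve $\mathcal R_{j+1,0}=0$ for $A_{j,0}$. Every term except $\partial_\tau A_{j-1,0}$ is a $\xi$-derivative, and $v_0\neq0$. So there is a real Schwartz solution provided that $\int A_{j-1,0}\,\dd\xi$ is independent of $\tau$.
\item[(iii)] Insert these expressions into $\mathcal R_{j+1,1}=0$ and solve for $A_{j-1,1}$. For $j=2$ this equation is~\eqref{nls}. For $j=3,4$ it is the linearization of~\eqref{nls} at $A$ with a known Schwartz source, and we take the solution with zero initial value.
\end{itemize}
If we stop after stage $j$, set $A_{j,1}=A_{j+1,0}=A_{j+1,1}=0$, and perform (i) once more, the residue is $\e^{j+2}$ times a finite sum of harmonics whose profiles are bounded in $\mathcal S$. For $j=4$ this gives the lemma.

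It remains to check the proviso in (ii). We find $A_{2,0}=-|A|^2/v_0$, whose integral is conserved. Since $\partial_\tau|A|^2=2\beta\,\partial_\xi\im(\bar A\,\partial_\xi A)$, the next profile is
\[
A_{3,0}=\frac{2\beta}{v_0^2}\im(\bar A\,\partial_\xi A)-\frac2{v_0}\re(\bar AA_{2,1}).
\]
The integral of the first term is conserved by~\eqref{nls}. For the second, let $\tilde\eta$ be the packet obtained by stopping after stage $3$. It has norm $O(\e^{1/2})$ and a residue of norm $O(\e^{9/2})$, so $\|\tilde\eta\|^2$ varies by $O(\e^3)$ on $[0,\tau_0/\e^2]$. On the other hand,
\[
\|\tilde\eta\|^2=2\e\int|A|^2\,\dd\xi+4\e^2\re\int\bar AA_{2,1}\,\dd\xi+O(\e^3).
\]
Letting $\e\to0$ shows that $\re\int\bar AA_{2,1}\,\dd\xi$ is constant.
\end{proof}

\section{Energy estimates}\label{energy}

\subsection{The perturbation equation}

The same estimates serve for both theorems. Let $\cL=\partial_t+i\Omega(D)$, and let $s=0$ or $s\ge2$. In this section $R$ is real, $R(t)\in H^\infty$, and $W=\jb D^sR$. We suppose that
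\begin{equation}
\cL R=-\e\,\partial_x(\Psi R)+F,\qquad \jb D^sF=-V\partial_xW+G, \label{pert}
\end{equation}
where $V$ is real and, for some number $\nu\in[\e^2,\e]$ and some function $N(t)$,
\begin{equation}
\|W\|\le N,\qquad \|V\|_{W^{1,\infty}}\le\nu,\qquad \|G\|\le\nu N. \label{hyp}
\end{equation}
Remainders in identities between functions are measured in $L^2$. We use three facts about multipliers.
\begin{itemize}
\item[(M1)] We have $\int|\ell-k_0|^j\jb\ell^p|\hat f(\ell)|\,\dd\ell\le C\e^j$ for $j,p\ge0$. Hence, by Young's inequality, the form
\[
\iint m(k,\ell)\hat f(\ell)\hat u(k-\ell)\hat w(-k)\,\dd\ell\,\dd k
\]
is $O(\e^j\|u\|_{H^s}\|w\|_{H^s})$ if $|m|\le C|\ell-k_0|^j\jb\ell^p\jb k^{2s}$.
\item[(M2)] If $m\in C_c^\infty$, then $m(D)$ is convolution with a Schwartz function. Hence $\|[m(D),g]\|\le C\|\partial_xg\|_{L^\infty}$, and $\rho^{-1}m(D)\rho$ is bounded from $H^{-1}$ to $L^2$ uniformly in $\e$ and $t$.
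\item[(M3)] If $m\in S^1$, then $\|[m(D),g]\|\le C\|g\|_{W^{1,\infty}}$. This is the Calder\'on--Coifman--Meyer commutator estimate; see Section~3.6 of~\cite{Tay}. It follows that $\|[m(D),g\partial_x]\|\le C\|g\|_{W^{1,\infty}}$ for $m\in S^0$.
\end{itemize}
From~\eqref{pert}, \eqref{hyp} and Young's inequality we obtain, with $U=\e\Psi+V$,
\begin{equation}
\|F\|_{H^{-1}}\le C\nu N,\qquad \|\cL R\|_{H^{-1}}\le C\e N,\qquad \cL W=-U\partial_xW+O(\e N). \label{conseq}
\end{equation}

Let $Z$ be the zero set of $\phi$, so that $Z-k_0=-Z$. Choose an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
\chi_0(k)=\chi(k/\delta_0),\qquad \chi_\kappa(k)=\chi((k-\kappa)/\delta)\quad(\kappa\in\cK),\qquad 0<\delta\le\delta_0 .
\]
The number $\delta_0<1$ is fixed once and for all, so small that distinct points of $Z\cup(-Z)$ are more than $10\delta_0$ apart and that~\eqref{long} below holds. Constants are independent of $\e$ and $\nu$. They are also independent of $\delta$ unless they carry the subscript $\delta$.

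\subsection{Derivation of the energy away from the decay triads}

Let $q_*$ be even, positive and smooth for $k\ne0$, with $q_*=1/|k|$ for $|k|\le1+\max|Z|$ and $q_*=\jb k^{2s}$ for large $|k|$. The weight $1/|k|$ measures wave action, which is conserved between the two partners of a stable resonance; compare~\cite{S05}. Put
\[
q(k)=q_*(k)\Big(1-\sum_{\kappa\in\cK\cup\{0\}}\chi_\kappa(|k|)^2\Big)\in S^{2s}.
\]
Since $R$ is real,
\begin{equation}
C^{-1}\|R\|_{H^s}^2\le(q(D)R,R)+\sum_{\kappa\in\cK\cup\{0\}}\|\chi_\kappa(D)R\|^2\le C\|R\|_{H^s}^2. \label{equiv}
\end{equation}

\begin{lemma}\label{bulk}
There is a functional $E_*=(q(D)R,R)+O_\delta(\e N^2)$ such that
\[
\frac{\dd E_*}{\dd t}\le C\e N\|\rho\,\chi_0(D)R\|+C_\delta\nu N^2 .
\]
\end{lemma}

\begin{proof}
Write $B_m(u,w)=\int m(D)(fu)\,w\,\dd x$. Up to a constant factor this is the form in (M1). With $g(k)=kq(k)$,
\[
\frac{\dd}{\dd t}(q(D)R,R)=-4\e\re\, iB_g(R,R)+2(q(D)R,F).
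\]
Let $\tilde q=q\jb k^{-2s}\in S^0$. Then $2(\tilde q(D)W,V\partial_xW)=(([\tilde q(D),V\partial_x]-V_x\tilde q(D))W,W)$, so the last term is $O_\delta(\nu N^2)$ by (M3).

The substitution $k\mapsto\ell-k$ leaves $\hat R(k-\ell)\hat R(-k)$ unchanged. By (M1), we may therefore exchange $m(k)$ and $m(k_0-k)$ in $B_m(R,R)$, for $m=g$ or $m=\chi_0$, at the cost $O_\delta(\e N^2)$. Setting
\[
h(k)=g(k)+g(k_0-k)-\chi_0(k)-\chi_0(k_0-k),
\]
we obtain
\begin{equation}
\frac{\dd}{\dd t}(q(D)R,R)=-2\e\re\, iB_h(R,R)-4\e\re\, i\!\int fR\,\chi_0(D)R\,\dd x+O_\delta(\nu N^2). \label{dq}
\end{equation}

The function $h$ vanishes near every point of $Z$. Near $0$ we have $g(k)=0$ and $g(k_0-k)=\chi_0(k)=1$. Near $\cK$ all four terms vanish. If $k_1>k_0$ is a zero of $\phi$, then $k_1-k_0\notin\cK$ by (A3), so $g(k)=1$ and $g(k_0-k)=-1$ near $k_1$. The remaining zeros follow by symmetry. Moreover $h\in S^{2s}$, because $g$ is odd. By (A1),
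\[
n(k):=\frac{h(k)}{\phi(k)\jb k^s\jb{k-k_0}^s}\in S^{1-r}\subset S^0,
\]
and (M1) gives $B_h(R,R)=B_{n\phi}(W,W)+O_\delta(\e N^2)$. Define
\[
E_*=(q(D)R,R)+2\e\re B_n(W,W).
\]

We have $\partial_tf=-i\omega_0f+\e f_1$ with $|f_1|\le C\rho^2$. When $B_n(W,W)$ is differentiated in time, the linear flow produces the symbol
\[
in(k)[\Omega(k)-\Omega(k-\ell)-\omega_0]=in(k)\phi(k)+O_\delta(|\ell-k_0|\jb\ell^{r-1}).
\]
By~\eqref{conseq},
\[
\frac{\dd}{\dd t}B_n(W,W)=iB_{n\phi}(W,W)-B_n(UW_x,W)-B_n(W,UW_x)+O_\delta(\e N^2).
\]
After an integration by parts, $B_n(UW_x,W)+B_n(W,UW_x)$ equals
\[
\int\Big([n(D),U\partial_x](fW)-n(D)(Uf_xW)-U_x\,n(D)(fW)\Big)W\,\dd x ,
\]
which is $O_\delta(\e N^2)$ by (M3). Thus the correction in $E_*$ cancels the first term on the right of~\eqref{dq} up to $O_\delta(\e^2N^2)$. The second term is bounded using $|f|\le C\rho$.
\end{proof}

\subsection{Derivation of the equations for long waves and daughter waves}

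For $\kappa\in\cK\cup\{0\}$ put $m_\kappa(k)=-k\chi_\kappa(k)/\phi(k+k_0)$, and put $m_+(k)=k\chi_0(k)/\phi(k)$. These functions belong to $C_c^\infty$, by (A3) and because $\phi'(0)=-\phi'(k_0)=v_0\ne0$. Define
\begin{align*}
z_0&=\chi_0(D)R+\e\,m_0(D)(\bar fR)+\e\,m_+(D)(fR),\\
z_\kappa&=\chi_\kappa(D)R+\e\,m_\kappa(D)(\bar fR),\qquad\kappa\in\cK .
\end{align*}

\begin{lemma}\label{blocks}
There are $e_\kappa\in C_c^\infty$ with $|e_\kappa|\le4\delta$ such that
\begin{align}
\cL z_0&=\chi_0(D)F+r_0,\qquad\|\rho^{-1}r_0\|\le C\e^2N, \label{z0}\\
\cL z_\kappa&=-i\e\,(\kappa+e_\kappa(D))(f\bar z_\ks)+O_\delta(\nu N),\qquad\kappa\in\cK. \label{zk}
\end{align}
\end{lemma}

\begin{proof}
For $m\in C_c^\infty$, a direct computation gives
\[
\cL\,m(D)(fR)=i(m\phi)(D)(fR)+m(D)\big(\e f_1R+f\cL R+ie^{i\theta}[\Omega(D),A]R\big).
\]
We claim that the last term is $O(\e N)$ even after multiplication by $\rho^{-1}$. For its first two parts this follows from (M2) and~\eqref{conseq}. For the third, let $\tilde m=m(\cdot+k_0)$. The operator $\tilde m(D)[\Omega(D),A]$ has norm $O(\e)$ by Young's inequality, as in (M1). So does
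\[
\xi\,\tilde m(D)[\Omega(D),A]=i\e\,\tilde m'(D)[\Omega(D),A]+\tilde m(D)[\Omega(D),\xi A]+i\e\,(\tilde m\Omega')(D)A .
\]
This proves the claim. The same statement holds for $\bar f$, with $-\phi(\cdot+k_0)$ in place of $\phi$.

Now
\[
\cL\chi_\kappa(D)R=-i\e(k\chi_\kappa)(D)(fR+\bar fR)+\chi_\kappa(D)F .
\]
The correction containing $m_\kappa$ cancels the term with $\bar f$. For $\kappa=0$, the correction containing $m_+$ cancels the term with $f$, which proves~\eqref{z0}. For $\kappa\in\cK$, write $k\chi_\kappa=(\kappa+e_\kappa)\chi_\kappa$ with $e_\kappa=(k-\kappa)\chi((k-\kappa)/2\delta)$. Since $\chi_\kappa(k+k_0)=\chi_\ks(-k)$ and $R$ is real, (M2) gives
\[
\chi_\kappa(D)(fR)=f\,\overline{\chi_\ks(D)R}+O_\delta(\e N)=f\bar z_\ks+O_\delta(\e N).\qedhere
\]
\end{proof}

\subsection{Weighted energies}

A wave that travels relative to the packet loses weighted energy if the weight decreases along its path.

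\begin{lemma}\label{transport}
Let $p(\xi,\tau)$ be real, with $p$, $p_\tau$, $p_{\xi\xi}$ bounded and $|p_\xi|\le C\rho^2$. If $\hat z$ is supported in $|k-\kappa|\le2\delta$, then
\[
\frac{\dd}{\dd t}(pz,z)=\e v_\kappa(p_\xi z,z)+2\re(p\cL z,z)+O(\delta\e\|\rho z\|^2)+O_\delta(\e^2\|z\|^2).
\]
\end{lemma}

\begin{proof}
Take a real $\tilde\Omega\in C_c^\infty$ equal to $\Omega$ near the support of $\hat z$. The derivative equals
\[
2\re(p\cL z,z)+\big((-\e c_gp_\xi+\e^2p_\tau+i[\tilde\Omega(D),p])z,z\big).
\]
Taylor's formula in the kernel of the commutator gives $i[\tilde\Omega(D),p]=\e p_\xi\tilde\Omega'(D)+O_\delta(\e^2)$. Next, $(\tilde\Omega'(D)-c_g)z=v_\kappa z+e(D)z$ for some $e\in C_c^\infty$ with $|e|\le C\delta$. Finally, $\|\rho\,e(D)z\|\le C\delta\|\rho z\|+C_\delta\e\|z\|$ by (M2).
\end{proof}

For the long waves take $p_0=\exp(-\operatorname{sgn}(v_0)\arctan\xi)$, so that $v_0\partial_\xi p_0=-|v_0|\rho^2p_0$. If $\delta_0$ is small enough, Lemma~\ref{transport} gives a constant $c_0>0$ with
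\begin{equation}
\frac{\dd}{\dd t}(p_0z_0,z_0)\le-c_0\e\|\rho z_0\|^2+2\re(p_0\cL z_0,z_0)+C\e^2\|z_0\|^2. \label{long}
\end{equation}
The critical area enters through the next lemma.

\begin{lemma}\label{weights}
Let $\kappa\in\cK$ and $\sup_\tau\int|A|\,\dd\xi<\Theta_\kappa$. There are weights $p,p^*$, independent of $\delta$ and $\e$ and lying between two positive constants, such that for small $\delta$
\[
E_\kappa=\frac1\kappa(pz_\kappa,z_\kappa)+\frac1\ks(p^*z_\ks,z_\ks)\qquad\text{satisfies}\qquad\frac{\dd E_\kappa}{\dd t}\le C_\delta\nu N^2 .
\]
\end{lemma}

\begin{proof}
Put $u=\Gamma_\kappa|A|/\sqrt{|v_\kappa v_\ks|}$. For a small $\varsigma>0$ define
\[
\vartheta(\xi,\tau)=\varsigma+\int_{-\infty}^\xi\Big(\sqrt{u^2+\varsigma^2\rho^4}+\varsigma\rho^2\Big)\,\dd\xi' .
\]
Then $\vartheta$, $\vartheta_\tau$ and $\vartheta_{\xi\xi}$ are bounded, and $u+\varsigma\rho^2\le\vartheta_\xi\le C\rho^2$. The weights will be smooth functions of $\vartheta$. Put
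\[
X=|z_\kappa|\sqrt{|v_\kappa|/\kappa},\qquad Y=|z_\ks|\sqrt{|v_\ks|/\ks}.
\]
Lemma~\ref{transport} and~\eqref{zk} give
\[
\frac{\dd E_\kappa}{\dd t}\le\e\int\big[J+C\delta\rho^2(X^2+Y^2)\big]\,\dd x+C_\delta\nu N^2,
\]
where
\[
J=\operatorname{sgn}(v_\kappa)\,p_\xi X^2+\operatorname{sgn}(v_\ks)\,p^*_\xi Y^2+2u(p+p^*)XY.
\]
For the terms containing $e_\kappa(D)$ we used $|f|\le C\rho^2$ and moved one factor $\rho$ across the multiplier by (M2).

For a convective pair take $p=p^*=\exp(-2\operatorname{sgn}(v_\kappa)\vartheta)$. Then
\[
J=-2p\,\vartheta_\xi(X^2+Y^2)+4puXY\le-2p\,\varsigma\rho^2(X^2+Y^2).
\]

For a trapped pair we may assume $v_\kappa>0>v_\ks$. The hypothesis says that $\sup_\tau\int u\,\dd\xi<\pi/2$, so $\varsigma\le\vartheta\le\pi/2-\varsigma$ if $\varsigma$ is small. Take $p=\cot\vartheta$ and $p^*=\tan\vartheta$. Then
\[
J=-\vartheta_\xi\Big(\frac{X^2}{\sin^2\vartheta}+\frac{Y^2}{\cos^2\vartheta}\Big)+2u\,\frac{X}{\sin\vartheta}\,\frac{Y}{\cos\vartheta}\le-\varsigma\rho^2(X^2+Y^2).
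\]
In both cases the integral is nonpositive for small $\delta$.
\end{proof}

\section{Validity below the threshold}\label{validity}

\subsection{Justification of the temporal NLSE}

\begin{proof}[Proof of Theorem~\ref{thmV}]
Fix $\delta$ so that Lemma~\ref{weights} applies to every $\kappa\in\cK$. The error $R=\eta-\eta_\e$ satisfies the first equation of~\eqref{pert} with
\[
F=-\partial_x(V_1R)-\Res-R\,\partial_xR,\qquad V_1=\eta_\e-\e\Psi .
\]
Here $\e^{-2}V_1$ is a finite sum of harmonics with profiles bounded in $\mathcal S$. Set
\[
N^2=\|R\|_{H^s}^2+\e^{-1}\|z_0\|^2+\e^7,
\]
and work on the maximal initial subinterval of $[0,\tau_0/\e^2]$ on which $\|R\|_{H^s}\le\e^{5/2}$.

The commutator estimate of~\cite{KP} gives $\|[\jb D^s,R]\partial_xR\|\le C\|R\|_{H^s}^2$. Young's inequality gives $\|\jb D^s\partial_x(V_1R)-V_1\partial_xW\|\le C\e^2N$, and $\|\Res\|_{H^s}\le C\e^2N$ by Lemma~\ref{packet}. Hence~\eqref{pert} and~\eqref{hyp} hold with $V=V_1+R$ and $\nu=C\e^2$.

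The first two terms of $F$ are localized. By (M2), Lemma~\ref{packet} and~\eqref{z0},
\[
\cL z_0=r_1+r_2,\qquad\|\rho^{-1}r_1\|\le C\e^2N,\qquad\|r_2\|\le C\|R\|_{H^s}^2\le C\e^{5/2}N .
\]
Since $\|z_0\|\le\e^{1/2}N$, inequality~\eqref{long} yields
\[
\frac{\dd}{\dd t}\,\e^{-1}(p_0z_0,z_0)\le-c_0\|\rho z_0\|^2+C\e N\|\rho z_0\|+C\e^2N^2 .
\]
Consider the total energy
\[
E=E_*+\sum_{\kappa\in\cK}E_\kappa+\e^{-1}(p_0z_0,z_0)+\e^7 .
\]
By~\eqref{equiv}, it is comparable to $N^2$ for small $\e$. Since $\|\rho\chi_0(D)R\|\le\|\rho z_0\|+C\e N$, Lemmas~\ref{bulk} and~\ref{weights} give
\[
\frac{\dd E}{\dd t}\le-c_0\|\rho z_0\|^2+C\e N\|\rho z_0\|+C\e^2N^2\le C\e^2E .
\]
Initially $E\le C(\e^{-1}d^2+\e^7)$. Gronwall's inequality gives $N\le C(\e^{-1/2}d+\e^{7/2})$, with $C$ independent of $\alpha$. For small $\alpha$ and $\e_0$ this is at most $\frac12\e^{5/2}$, so the subinterval is the whole of $[0,\tau_0/\e^2]$. The last two bounds of the theorem follow from the form of $V_1$ and the embedding $H^2\subset W^{1,\infty}$.
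\end{proof}

\subsection{Justification of the spatial NLSE}

Let $c_g>0$. The substitution $\tilde A(\xi_2,\tau_2)=A(-c_g\tau_2,\xi_2/c_g)$ turns~\eqref{nls} into the spatial NLSE of~\cite{Kar},
\[
\partial_{\xi_2}\tilde A+i\frac\beta{c_g^3}\,\partial_{\tau_2}^2\tilde A+i\frac\gamma{c_g}|\tilde A|^2\tilde A=0 .
\]

\begin{corollary}
For $0\le\e^2t\le\tau_0$ and $0\le\e^2x\le c_g\tau_0$, the solutions in Theorem~\ref{thmV} satisfy
\[
\Big|\eta(x,t)-2\e\re\Big[\tilde A\big(\e^2x,\e(t-x/c_g)\big)e^{i\theta}\Big]\Big|\le C\e^2 .
\]
\end{corollary}

\begin{proof}
The envelope in this formula is $A(\xi,\tau+\e\xi/c_g)$. It differs from $A(\xi,\tau)$ by $O(\e)$, because $\xi\,\partial_\tau A$ is bounded.
\end{proof}

\section{Failure above the threshold}\label{failure}

\subsection{Trapped modes}

We label each trapped pair so that $v_\kappa>0>v_\ks$. This loses nothing, since $(a,b)\mapsto(\bar b,\bar a)$ intertwines $L_\kappa$ and $L_\ks$. The first lemma is a form of the area criterion for the Zakharov--Shabat problem~\cite{KS}, and we include its short proof.

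\begin{lemma}
If $A_0$ is real up to a constant phase and $|\int A_0\,\dd\xi|>\Theta_\kappa$, then $L_\kappa$ has a positive eigenvalue.
\end{lemma}

\begin{proof}
After changing the phase of $a$, we may assume that $u=\Gamma_\kappa A_0/\sqrt{|v_\kappa v_\ks|}$ is real and $\int u>\pi/2$. For $Y=(\sqrt{v_\kappa}\,a,\sqrt{|v_\ks|}\,b)$ the eigenvalue problem reads
\[
Y_1'=-\frac{\lambda}{v_\kappa}Y_1+uY_2,\qquad Y_2'=\frac\lambda{|v_\ks|}Y_2-uY_1 .
\]
For $\lambda\ge0$ it has solutions $e^{\lambda\xi/|v_\ks|}J^-$ and $e^{-\lambda\xi/v_\kappa}J^+$ with $J^-(-\infty)=(0,1)$ and $J^+(\infty)=(1,0)$. Indeed, with $l=1/v_\kappa+1/|v_\ks|$, the vector $J^-$ solves the Volterra system
\[
J_1^-(\xi)=\int_{-\infty}^\xi e^{-\lambda l(\xi-\xi')}uJ_2^-\,\dd\xi',\qquad J_2^-(\xi)=1-\int_{-\infty}^\xi uJ_1^-\,\dd\xi',
\]
and similarly for $J^+$. These vectors never vanish and depend continuously on $\lambda\ge0$. As $\lambda\to\infty$ they tend uniformly to $(0,1)$ and $(1,0)$, respectively.

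Write $J^\pm=|J^\pm|(\sin\psi^\pm,\cos\psi^\pm)$ with continuous angles satisfying $\psi^-(-\infty)=0$ and $\psi^+(\infty)=\pi/2$. For $\lambda=0$ both angles have derivative $u$. Hence $\psi^-(0)-\psi^+(0)$ equals $\int u-\pi/2>0$ at $\lambda=0$, while it tends to $-\pi/2$ as $\lambda\to\infty$. It therefore vanishes at some $\lambda>0$. There the two solutions are proportional, so they decay exponentially at both ends.
\end{proof}

Let $L$ be the direct sum of the operators $L_\kappa$ over all trapped pairs.

\begin{lemma}\label{lyap}
Suppose that $Ly_*=\lambda y_*$ with $\re\lambda>0$ and $\|y_*\|=1$. There are $\mu\in(0,\re\lambda)$ and a bounded self-adjoint operator $\mathcal G$ such that $(\mathcal Gy_*,y_*)>0$ and
\[
2\re(\mathcal GLy,y)\ge2\mu(\mathcal Gy,y)+\tfrac12\|y\|^2\qquad\text{for all }y\in H^1 .
\]
\end{lemma}

\begin{proof}
Write $L=L^0+L^1$, where $L^0$ is the transport part, and put $K(T)=\int_0^Te^{(T-S)L^0}L^1e^{SL^0}\dd S$. For $0\le T\le1$, each entry of the Fourier kernel of $K(T)$ is bounded by
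\[
C\,|\hat A_0(\pm(\zeta-\zeta'))|\,\jb{v\zeta-v'\zeta'}^{-1},
\]
where $v\ne v'$ are the two velocities of a pair. This function is square integrable in $(\zeta,\zeta')$. Hence
\[
e^L-e^{L^0}=K(1)+\int_0^1e^{(1-S)L}L^1K(S)\,\dd S
\]
is a Hilbert--Schmidt operator. As $e^{L^0}$ is unitary, the analytic Fredholm theorem shows that the spectrum of $e^L$ outside the closed unit disc is discrete.

Choose $\mu\in(0,\re\lambda)$ so that this spectrum misses the circle of radius $e^\mu$. Let $\Pi_+$ and $\Pi_-$ be the Riesz projections for the parts outside and inside that circle. They commute with $e^{TL}$, and the integrals in
\[
(\mathcal Gy,y)=\int_{-\infty}^0\|e^{T(L-\mu)}\Pi_+y\|^2\,\dd T-\int_0^\infty\|e^{T(L-\mu)}\Pi_-y\|^2\,\dd T
\]
converge exponentially. Differentiation along $e^{T(L-\mu)}$ gives
\[
2\re(\mathcal G(L-\mu)y,y)=\|\Pi_+y\|^2+\|\Pi_-y\|^2\ge\tfrac12\|y\|^2 .
\]
Finally, $\Pi_+y_*=y_*$, so $(\mathcal Gy_*,y_*)>0$.
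\end{proof}

\subsection{Nonlinear growth of the daughter waves}

We follow the difference of two exact solutions with an indefinite energy, as in Chetaev's classical instability argument.

\begin{proof}[Proof of Theorem~\ref{thmF}]
Let $y_*=(a_*,b_*)$ be a normalized unstable eigenfunction of $L_\kappa$, regarded as an eigenfunction of $L$. By~\eqref{Lk} it belongs to $H^\infty$. Take $\mu$ and $\mathcal G$ from Lemma~\ref{lyap}, and put
\[
d=\e^{M+1},\qquad T=\e t,\qquad T_*=(M+1)|\log\e|/\mu .
\]
Let $\eta^1$ and $\eta^2$ be the solutions with data $\eta_\e(0)$ and $\eta_\e(0)+R(0)$, where
\[
R(0)=d\,\e^{1/2}\Big(-i\sqrt\kappa\,a_*(\e x)e^{i\kappa x}+\sqrt\ks\,\bar b_*(\e x)e^{i\ks x}\Big)+\text{c.c.}
\]
Then $\|R(0)\|_{H^s}\le\e^M$ for small $\e$. Suppose, for a contradiction, that both solutions satisfy $\|\eta^j-\e\Psi\|_{W^{1,\infty}}<\alpha\e$ as long as they exist in $0\le T\le T_*$. They then exist on this whole interval. Their difference $R=\eta^2-\eta^1$ satisfies~\eqref{pert} and~\eqref{hyp} with
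\[
s=0,\qquad V=\tfrac12(\eta^1+\eta^2)-\e\Psi,\qquad G=-V_xR,\qquad\nu=\alpha\e,\qquad N=\|R\|.
\]
Below, $\sigma$ denotes any quantity bounded by $C\delta+C_\delta\alpha+o(1)$. Here $o(1)\to0$ as $\e\to0$ for fixed $\delta,\alpha,M$, and the constants do not depend on $\alpha$ or $M$.

\emph{Step 1: Envelopes of the daughter waves.} For each trapped pair, define $a(\xi,T)$ and $b(\xi,T)$ by
\[
z_\kappa=-i(\e\kappa)^{1/2}a\,e^{i(\kappa x-\Omega(\kappa)t)},\qquad z_\ks=(\e\ks)^{1/2}\,\bar b\,e^{i(\ks x-\Omega(\ks)t)} .
\]
Their norms are taken in $L^2(\dd\xi)$, so $\|z_\kappa\|^2=\kappa\|a\|^2$ and $\|z_\ks\|^2=\ks\|b\|^2$. Since $A=A_0+o(1)$ uniformly for $T\le T_*$, equation~\eqref{zk} becomes
\begin{equation}
\begin{aligned}
\partial_Ta+i\varpi_1(D_\xi)a&=\Gamma_\kappa A_0b+O(\sigma N),\\
\partial_Tb+i\varpi_2(D_\xi)b&=\Gamma_\kappa\bar A_0a+O(\sigma N).
\end{aligned}\label{ab}
\end{equation}
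On the interval $|\zeta|\le2\delta/\e$, which contains the Fourier supports of $a$ and $b$, the symbols are
\[
\varpi_1(\zeta)=\frac{\Omega(\kappa+\e\zeta)-\Omega(\kappa)}\e-c_g\zeta,\qquad
\varpi_2(\zeta)=\frac{\Omega(\ks)-\Omega(\ks-\e\zeta)}\e-c_g\zeta .
\]
We extend them by their tangent lines. They are uniformly Lipschitz and differ from $v_\kappa\zeta$ and $v_\ks\zeta$ by $O(\e\zeta^2)$. For small $\delta$ they satisfy $|\varpi_1-\varpi_2|\ge|\zeta|/C$.

Let $P=\chi(\e^{1/3}D_\xi)$, and let $y$ collect the functions $(Pa,Pb)$ of all trapped pairs. We have $[P,A_0]=O(\e^{1/3})$, and $\e\zeta^2\le4\e^{1/3}$ on the support of the symbol of $P$. Therefore $\partial_Ty=Ly+O(\sigma N)$, and Lemma~\ref{lyap} gives
\begin{equation}
\frac{\dd}{\dd T}(\mathcal Gy,y)\ge2\mu(\mathcal Gy,y)+\tfrac12\|y\|^2-\sigma N^2. \label{grow}
\end{equation}

\emph{Step 2: An upper bound for the total growth.} For each trapped pair put
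\[
n(\zeta)=\frac{1-\chi(\e^{1/3}\zeta)}{\varpi_1(\zeta)-\varpi_2(\zeta)}=O(\e^{1/3}).
\]
The commutator $[\varpi_2(D_\xi),A_0]$ is uniformly bounded, by Young's inequality. So~\eqref{ab} gives
\begin{align*}
\frac{\dd}{\dd T}(A_0b,n(D_\xi)a)&=i(A_0b,(1-P)a)+O(\sigma N^2),\\
\frac{\dd}{\dd T}(\|a\|^2+\|b\|^2)&=4\Gamma_\kappa\re(A_0b,a)+O(\sigma N^2).
\end{align*}
Consequently $H_\kappa=\|a\|^2+\|b\|^2+4\Gamma_\kappa\re\,i(A_0b,n(D_\xi)a)$ satisfies $\dd H_\kappa/\dd T\le CN\|y\|+\sigma N^2$.

For a constant $M_0\ge1$ put
\[
E=E_*+\sum_{\text{convective}}E_\kappa+\sum_{\text{trapped}}H_\kappa+M_0\|z_0\|^2 .
\]
By~\eqref{equiv}, there is $c_1>0$, independent of $\delta$ and $M_0$, such that for small $\e$
\[
c_1N^2+(M_0-1)\|z_0\|^2\le E\le CM_0N^2 .
\]
By~\eqref{z0} and~\eqref{conseq}, $\dd\|z_0\|^2/\dd T\le\sigma N^2$. Together with Lemmas~\ref{bulk} and~\ref{weights}, this gives
\[
\frac{\dd E}{\dd T}\le CN(\|y\|+\|z_0\|)+M_0\sigma N^2 .
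\]
We have $CN(\|y\|+\|z_0\|)\le\mu c_1N^2+C_1(\|y\|^2+\|z_0\|^2)$, with $C_1$ independent of $\delta$ and $M_0$. Fixing $M_0=1+C_1/\mu$, we obtain
\begin{equation}
\frac{\dd E}{\dd T}\le\mu E+C_1\|y\|^2+\sigma N^2. \label{upper}
\end{equation}

\emph{Step 3: The contradiction.} Initially $y=d\,(y_*+o(1))$ and $E\le Cd^2$. So we can fix $M_1\ge2C_1$, independently of $\delta$, $\alpha$ and $M$, such that
\[
\mathcal Q=M_1(\mathcal Gy,y)-E
\]
satisfies $\mathcal Q(0)\ge d^2$ for small $\e$. By~\eqref{grow} and~\eqref{upper},
\[
\frac{\dd\mathcal Q}{\dd T}-2\mu\mathcal Q\ge\mu E-\sigma N^2\ge(\mu c_1-\sigma)N^2 .
\]
Choose first $\delta$, then $\alpha$, and finally $\e$ so small that $\sigma\le\mu c_1$. The choice of $\alpha$ does not depend on $M$. It follows that $\mathcal Q(T_*)\ge d^2e^{2\mu T_*}=1$. But conservation of $\|\eta^1\|$ and $\|\eta^2\|$ gives $\mathcal Q\le CN^2\le C\e$, a contradiction. Hence one of $\eta^1$, $\eta^2$ has the asserted property.
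\end{proof}

\section{Applications}\label{applications}

\subsection{Applications in capillary-gravity waves}

For water of unit depth with Bond number $\mathfrak b\ge0$, the dispersion relationship is
\begin{equation}
\Omega(k)=k\sqrt{(1+\mathfrak bk^2)\frac{\tanh k}{k}}, \label{cg}
\end{equation}
and~\eqref{kdv} is the capillary-gravity Whitham equation. Decay triads occur whenever $0<\mathfrak b<1/3$. Indeed, $\Omega(\kappa)+\Omega(l)-\Omega(\kappa+l)$ is then positive for small $\kappa,l>0$ and negative for large $l$, so every small $\kappa$ belongs to such a triad. We show that none of them is trapped. The proof rests on the familiar shape of the group velocity, which we verify first.

\begin{lemma}\label{shape}
For~\eqref{cg}, the function $\Omega'$ on $(0,\infty)$ is either strictly monotone, or first strictly decreasing and then strictly increasing.
\end{lemma}

\begin{proof}
The notation in this proof is local. Put $\zeta=2k$ and
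\[
S=\frac\zeta{\sinh\zeta},\quad u=1-S,\quad w=\zeta\coth\zeta-1,\quad y=\frac{\mathfrak bk^2}{1+\mathfrak bk^2},\quad r_1=\frac{1-S^2}4,\quad r_2=\frac{Sw}2,
\]
and $r=r_1+r_2$. With a dot denoting $k\,\dd/\dd k$, we have $\dot S=-Sw$, $\dot w=w+1-S^2$, $\dot y=2y(1-y)$, and
\[
\Phi:=k^2\Omega''/\Omega=y(2+S-y)-r .
\]
It suffices to show that $\dot\Phi>0$ wherever $\Phi=0$.

We need the inequalities $w\ge2u$ and $Sw\le1-S^2$. They are equivalent to
\[
\zeta(\cosh\zeta+2)\ge3\sinh\zeta,\qquad \zeta^2+\zeta^2\cosh\zeta-\zeta\sinh\zeta\le\sinh^2\zeta .
\]
In each of these the leading Taylor coefficients agree. The remaining ones compare as $2j+1\ge3$ for $j\ge1$ and $4j(j-1)\le2^{2j-1}$ for $j\ge2$, respectively.

Thus $r\le\frac34(1-S^2)$. The function $y\mapsto y(2+S-y)$ is increasing on $[0,1]$ and equals $\frac34(1-S^2)$ at $y=u/2$. At a zero of $\Phi$ we therefore have $y\le u/2$, and also $r\ge2y(1-y)$. At such a zero,
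\begin{align*}
\dot\Phi&=2ur_1+(u+w)r_2-2yr-2y^2(1-y)-2yr_2\\
&\ge(2u-3y)r_1+(u+w-5y)r_2\ \ge\ \tfrac12ur>0 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}
Let $\Omega$ be given by~\eqref{cg} with any $\mathfrak b\ge0$. Condition {\upshape (A2)} holds for all but finitely many $k_0>0$. For each such $k_0$, the conclusion of Theorem~\ref{thmV} holds for every Schwartz solution of the NLSE and every $\tau_0$.
\end{theorem}

\begin{proof}
If $\mathfrak b>0$, then $\Omega\in S^{3/2}$ and $\phi$ grows like $|k|^{1/2}$. If $\mathfrak b=0$, then $\Omega\in S^1$ and $\phi\to-\omega_0$ at infinity. The functions $\phi(k)$, $\Omega'(k)-\Omega'(0)$ and $\Omega(nk)-n\Omega(k)$, $2\le n\le5$, are real analytic on $\mathbb R$ and nonzero for large $|k|$, so they have finitely many zeros. This proves (A1) and the assertion on (A2).

Let $\kappa\in\cK$ with $\kappa\le\ks$. The resonance says that $\Omega'$ has the same mean value $m$ on $[0,\kappa]$ and on $[\ks,k_0]$. So $\Omega'(k')=\Omega'(k'')=m$ at some points $0<k'<\kappa\le\ks<k''<k_0$. By Lemma~\ref{shape}, $\Omega'<m$ on $(k',k'')$ and $\Omega'>m$ on $(k'',\infty)$. Hence $v_\kappa<0$ and $v_\ks<0$, and the pair is convective. Furthermore, for $l=\kappa$ and $l=\ks$,
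\[
\Omega(l)\le ml<\Omega(k_0+l)-\Omega(k_0),
\]
so $\phi(k_0+l)>0$. Thus (A3) holds and $\Theta=\infty$.
\end{proof}

\subsection{A dispersion relationship with a trapped triad}

Trapped pairs do occur. Take $c=1$, $k_0=3$ and
\[
\Omega(k)=k^9-27k^7+\tfrac{1269}5k^5-939k^3 .
\]
With $p=k(3-k)$, expansion gives $\phi(k)=27p(2-p)(8-p)(1+p)$. Hence (A1) holds with $r=9$, we have $\cK=\{1,2\}$, and $\phi(4)\phi(5)\ne0$. The group velocities are
\[
\Omega'(0)=0,\qquad\Omega'(1)=-1728,\qquad\Omega'(2)=-756,\qquad\Omega'(3)=-1296,
\]
so $v_0=1296$, $v_1=-432$ and $v_2=540$. Also $\Omega(3)<0<\Omega(k)$ for $k\ge6$. Thus (A2) and (A3) hold, the pair $\{1,2\}$ is trapped, and
\[
\Theta=54\sqrt{10}\,\pi<171\pi .
\]
Here $\beta=-1026$ and $-1/400<\gamma<0$, so the NLSE is focusing. Its solitons
\[
A=a\operatorname{sech}\big(a\sqrt{\gamma/2\beta}\;\xi\big)\,e^{-i\gamma a^2\tau/2},\qquad a>0,
\]
all have the area $\pi\sqrt{2\beta/\gamma}>900\pi$. By Theorem~\ref{thmF}, the approximation fails for each of them. By Theorem~\ref{thmV}, it is valid at the same carrier wavenumber for all envelopes whose area stays below $\Theta$.

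\section{Conclusion}\label{conclusion}

For localized wave packets of the KdV type equation with exact dispersion, an unstable three-wave resonance does not by itself invalidate the NLSE. Convective triads are harmless for envelopes of any size, and trapped triads are harmless below a critical area that cannot be increased. All decay triads of the capillary-gravity Whitham equation are convective.

The results have some limitations. They require a localized envelope and initial data that include the bound harmonics. They concern the model~\eqref{kdv}, and their extension to the full water wave problem is not carried out here. We also leave open the degenerate triads excluded by (A3), and the envelopes that violate~\eqref{area} although no operator $L_\kappa$ has an unstable eigenvalue.

\begin{thebibliography}{99}
\bibitem[Abdelouhab et al 1989]{ABFS} Abdelouhab, L., J. L. Bona, M. Felland, and J.-C. Saut. 1989. ``Nonlocal models for nonlinear, dispersive waves''. \textit{Physica D} 40: 360--392.

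\bibitem[Alinhac 2001]{Ali} Alinhac, S. 2001. ``The null condition for quasilinear wave equations in two space dimensions I''. \textit{Inventiones Mathematicae} 145: 597--618.

\bibitem[Bastin and Coron 2011]{BC} Bastin, G., and J.-M. Coron. 2011. ``On boundary feedback stabilization of non-uniform linear $2\times2$ hyperbolic systems over a bounded interval''. \textit{Systems \& Control Letters} 60: 900--906.

\bibitem[D\"ull 2021]{Duell} D\"ull, W.-P. 2021. ``Validity of the nonlinear Schr\"odinger approximation for the two-dimensional water wave problem with and without surface tension in the arc length formulation''. \textit{Archive for Rational Mechanics and Analysis} 239. arXiv:1907.03014.

\bibitem[D\"ull and He{\ss} 2018]{DH} D\"ull, W.-P., and M. He{\ss}. 2018. ``Existence of long time solutions and validity of the nonlinear Schr\"odinger approximation for a quasilinear dispersive equation''. \textit{Journal of Differential Equations} 264. arXiv:1605.08704.

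\bibitem[D\"ull and Schneider 2006]{DS} D\"ull, W.-P., and G. Schneider. 2006. ``Justification of the nonlinear Schr\"odinger equation for a resonant Boussinesq model''. \textit{Indiana University Mathematics Journal} 55: 1813--1834.

\bibitem[Haas and Schneider 2018]{HS} Haas, T., and G. Schneider. 2018. ``Failure of the $N$-wave interaction approximation without imposing periodic boundary conditions''. CRC Preprint 2018/41, Karlsruhe Institute of Technology.

\bibitem[He{\ss} 2020]{Hess} He{\ss}, M. 2020. ``Validity of the nonlinear Schr\"odinger approximation for quasilinear dispersive systems with more than one derivative''. arXiv:2005.02051.

\bibitem[Hunter et al 2015]{HITW} Hunter, J. K., M. Ifrim, D. Tataru, and T. K. Wong. 2015. ``Long time solutions for a Burgers--Hilbert equation via a modified energy method''. \textit{Proceedings of the American Mathematical Society} 143: 3407--3412.

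\bibitem[Kalyakin 1988]{Kal} Kalyakin, L. A. 1988. ``Asymptotic decay of a one-dimensional wave packet in a nonlinear dispersive medium''. \textit{Mathematics of the USSR-Sbornik} 60: 457--483.

\bibitem[Karjanto 2019]{Kar} Karjanto, N. 2019. ``The nonlinear Schr\"odinger equation: A mathematical model with its wide-ranging applications''. arXiv preprint, December 2019.

\bibitem[Kato 1983]{Kato} Kato, T. 1983. ``On the Cauchy problem for the (generalized) Korteweg--de Vries equation''. \textit{Advances in Mathematics Supplementary Studies} 8: 93--128.

\bibitem[Kato and Ponce 1988]{KP} Kato, T., and G. Ponce. 1988. ``Commutator estimates and the Euler and Navier--Stokes equations''. \textit{Communications on Pure and Applied Mathematics} 41: 891--907.

\bibitem[Kaup, Reiman and Bers 1979]{KRB} Kaup, D. J., A. Reiman, and A. Bers. 1979. ``Space-time evolution of nonlinear three-wave interactions. I''. \textit{Reviews of Modern Physics} 51: 275--309.

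\bibitem[Klaus and Shaw 2003]{KS} Klaus, M., and J. K. Shaw. 2003. ``On the eigenvalues of Zakharov--Shabat systems''. \textit{SIAM Journal on Mathematical Analysis} 34: 759--773.

\bibitem[Schneider 2005]{S05} Schneider, G. 2005. ``Justification and failure of the nonlinear Schr\"odinger equation in case of non-trivial quadratic resonances''. \textit{Journal of Differential Equations} 216: 354--386.

\bibitem[Schneider 2016]{S16} Schneider, G. 2016. ``Validity and non-validity of the nonlinear Schr\"odinger equation as a model for water waves''. In \textit{Lectures on the Theory of Water Waves}. Cambridge, UK: Cambridge University Press.

\bibitem[Schneider, Sunny and Zimmermann 2015]{SSZ} Schneider, G., D. A. Sunny, and D. Zimmermann. 2015. ``The NLS approximation makes wrong predictions for the water wave problem in case of small surface tension and spatially periodic boundary conditions''. \textit{Journal of Dynamics and Differential Equations} 27: 1077--1099.

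\bibitem[Taylor 1991]{Tay} Taylor, M. E. 1991. \textit{Pseudodifferential Operators and Nonlinear PDE}. Boston, MA: Birkh\"auser.

\bibitem[van Groesen 1998]{vG} van Groesen, E. 1998. ``Wave groups in uni-directional surface-wave models''. \textit{Journal of Engineering Mathematics} 34: 215--226.

\bibitem[Zakharov and Manakov 1975]{ZM} Zakharov, V. E., and S. V. Manakov. 1975. ``The theory of resonance interaction of wave packets in nonlinear media''. \textit{Soviet Physics JETP} 42: 842--850.
\end{thebibliography}
\end{document}
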